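\documentclass{amsart}

\usepackage{geometry}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\Bignorm}[1]{\Bigl\| #1 \Bigr\|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DOMAIN}{\mathcal{D}}
\newcommand{\RANGE}{\mathcal{R}}
\newcommand{\dd}{\,\mathrm{d}}

\title{The Hautus test for analytic semigroups via Liouville's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Haak and Schwenninger recently showed that the Hautus condition
  implies exact observability for bounded analytic semigroups whose
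  generator has lower square function estimates, on Hilbert spaces
  and, in a randomised form, on Banach spaces. We give a short proof
  of both results. A sequence of states violating observability
  produces an operator which Liouville's theorem forces to be
  idempotent, and this contradicts the normalisation of the states.
  The proof needs neither the Fourier transform nor specially chosen
  kernels, and it does not use admissibility of the observation
  operator.
\end{abstract}

\maketitle

\section{Introduction}

Let $-A$ generate a strongly continuous semigroup $(T(t))_{t\ge0}$ on
a complex Banach space $X$, and let $C$ be a bounded operator from
$\DOMAIN(A)$, with its graph norm, to a complex Banach space $Y$. For
$x_0\in\DOMAIN(A)$ the system
\[
  \left\{
  \begin{array}{lcl}
    x'(t)+Ax(t) & = & 0,\\
    x(0) & = & x_0,\\
    y(t) & = & Cx(t)
  \end{array}\right.
\]
has the output $y=CT(\cdot)x_0$. One calls $C$ admissible if
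$\norm{y}_{L^2(\RR_+;Y)}\lesssim\norm{x_0}$, and an admissible $C$ is
exactly observable if the reverse estimate holds as well.

\medskip\noindent Russell and Weiss \cite{RW} introduced the following
infinite-dimensional version of the eigenvector test of Hautus
\cite{Hautus}, with a constant independent of $\lambda$ and $x$:
\begin{equation}\label{eq:H}\tag{H}
  \norm{x}^2\lesssim\frac{\norm{(A-\lambda)x}^2}{(\Re\lambda)^2}
  +\frac{\norm{Cx}^2}{\Re\lambda},
  \qquad \Re\lambda>0,\quad x\in\DOMAIN(A).
\end{equation}
For exponentially stable systems on Hilbert spaces they proved that
\eqref{eq:H} follows from exact observability and implies that no
non-zero state has zero output. Their conjecture that it implies exact
observability is false, even for analytic semigroups, by an example of
Jacob and Zwart \cite{JZ04}. It holds for certain groups \cite{JZ09}
and, by work of Daun and Jacob discussed in \cite{HS}, for
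exponentially stable self-adjoint semigroups. Haak and Schwenninger
\cite[Theorem~2.1]{HS} have now proved it for all bounded analytic
semigroups on Hilbert spaces for which $A$ has lower square function
estimates, a hypothesis which cannot be dropped. They also obtained a
Banach space version in terms of $\gamma$-norms
\cite[Theorem~3.3]{HS}.

\medskip\noindent The proof in \cite{HS} applies \eqref{eq:H} to a
two-parameter family of test vectors, built from $m$-th derivatives of
the kernels $r^{2m}e^{-r}e^{ibr}$, and integrates over both
$\Re\lambda$ and $\Im\lambda$. Plancherel's theorem and an exact
evaluation of gamma integrals then show that the error term can be
absorbed when $m$ is large. In Theorems~\ref{thm:Hilbert}
and~\ref{thm:gamma} below we reprove both results without this
construction. Our test vectors are arbitrary polynomials in
$(I+tA)^{-1}$ applied to a square function. Along a sequence of states
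whose outputs tend to zero, the observation term in \eqref{eq:H}
disappears for all of them. What remains is a resolvent bound on the
whole complex plane, to which Liouville's theorem applies. In exchange,
we do not obtain an explicit constant, whereas the proof in \cite{HS}
provides one.

\medskip\noindent From \cite{HS} we keep the reduction to a square
function inequality, the rescaling of \eqref{eq:H}, the use of
Minkowski's inequality for the observation term and, for
$\gamma$-norms, the approximation by step functions. None of the
results of \cite{HS} is used. Lemma~\ref{lem:Liouville} is modelled on
the argument by which Russell and Weiss exclude states with zero
output, see also \cite[Section~6.5]{TW}. Turning sequences of
approximate solutions into exact ones in a new space is a classical
device, as in Berberian \cite{Berberian}. Our contribution is the
observation that these two ideas yield \emph{exact} observability when
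they are applied to square functions instead of states.

\section{The result on Hilbert spaces}

We use the standard terminology for sectorial operators, see
\cite{Haase}. Put $S_\theta=\{z\ne0:|\arg z|<\theta\}$. If $-A$
generates a bounded analytic semigroup, then
$\norm{AT(s)}\lesssim s^{-1}$ and $A$ is sectorial of some angle
$\omega<\pi/2$, so that $\lambda R(\lambda,A)$ is bounded outside
$\overline{S_\nu}$ for each $\nu>\omega$. The class
$H_0^\infty(S_\theta)$ consists of the holomorphic functions on
$S_\theta$ with
$|\psi(z)|\lesssim\min\{|z|^\varepsilon,|z|^{-\varepsilon}\}$ for some
$\varepsilon>0$.

\medskip\noindent The half-line is denoted by $\RR_+$ when it carries
Lebesgue measure and by $\RR_+^*$ when it carries $\mathrm{d}t/t$. We
abbreviate the norms of $L^2(\RR_+^*;X)$ and $L^2(\RR_+^*;Y)$ by
$\norm{\cdot}_*$, always with $t$ as the variable, and allow norms to
be infinite. For $\theta>\omega$ and
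$0\ne\psi\in H_0^\infty(S_\theta)$ let
\[
  \norm{x}_{A,\psi}=\norm{\psi(tA)x}_* .
\]
The operator $A$ has \emph{lower square function estimates} if
$\norm{x}\lesssim\norm{x}_{A,\psi}$ on $X$ for some such $\psi$. This
forces $A$ to be injective. As in \cite{HS}, we use the standard fact
that for an injective sectorial operator on a Hilbert space any two of
the norms $\norm{\cdot}_{A,\psi}$ are equivalent \cite{MY}. We shall
work with
\[
  J_t=(I+tA)^{-1},\qquad \varphi(z)=\frac{z}{(1+z)^2},\qquad
  \varphi(tA)=J_t-J_t^2 .
\]
The operators $J_t$, $t>0$, are uniformly bounded. If
$x=Av\in\DOMAIN(A)\cap\RANGE(A)$, then
$\varphi(tA)x=tJ_t^2Ax=t^{-1}(I-J_t)^2v$, and so
$\norm{x}_{A,\varphi}<\infty$.

\begin{lemma}\label{lem:Liouville}
  Let $N$ be a seminorm on a complex vector space $V$, and let
  $M:V\to V$ be linear. Suppose that for some $K>0$
  \begin{equation}\label{eq:lemma}
    |\lambda|\,N(Mv)\le K\,N\bigl(v-(1+\lambda)Mv\bigr),
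    \qquad \lambda\in\CC,\quad v\in V.
  \end{equation}
  Then $N(Mv-M^2v)=0$ for all $v\in V$.
\end{lemma}
\begin{proof}
  The case $\lambda=-1$ reads $N(Mv)\le KN(v)$. After dividing by the
  null space of $N$ and completing, we may therefore assume that $M$
  is a bounded operator on a Banach space. A boundary point $\mu\ne0$
  of $\sigma(M)$ is an approximate eigenvalue, so there are unit
  vectors $v_n$ with $Mv_n-\mu v_n\to0$. Inserting them into
  \eqref{eq:lemma} with $1+\lambda=1/\mu$ gives $|1-\mu|\le0$. Thus
  the boundary of the compact set $\sigma(M)$ lies in $\{0,1\}$, and
  hence so does $\sigma(M)$. Consequently
  \[
    F(\lambda)=\lambda M\bigl(I-(1+\lambda)M\bigr)^{-1}
  \]
  is holomorphic on $\CC\setminus\{0\}$, and $\norm{F(\lambda)}\le K$
  by \eqref{eq:lemma}. The singularity at $0$ is removable, so $F$ is
  constant by Liouville's theorem, and $0=F'(-1)=M-M^2$.
\end{proof}

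\begin{theorem}\label{thm:Hilbert}{\bf (Hilbert spaces)}
  Suppose that $X$ is a Hilbert space, that the semigroup generated by
  $-A$ is bounded analytic, and that $A$ has lower square function
  estimates. If a bounded operator $C:\DOMAIN(A)\to Y$ satisfies
  \eqref{eq:H}, then
  \[
    \norm{x}\lesssim\norm{CT(\cdot)x}_{L^2(\RR_+;Y)},
    \qquad x\in\DOMAIN(A).
  \]
  In particular, if $C$ is admissible, then it is exactly observable.
\end{theorem}
\begin{proof}
  Since $\norm{x}\lesssim\norm{x}_{A,\varphi}$, it is enough to show
  that
  \begin{equation}\label{eq:goal}
    \norm{x}_{A,\varphi}\lesssim\norm{CT(\cdot)x}_{L^2(\RR_+;Y)},
    \qquad x\in\DOMAIN(A).
  \end{equation}

  \medskip\noindent\emph{Step 1: Rescaling.}
  Fix $\nu\in(\omega,\pi/2)$. There is a constant $K$ such that
  \[
    |\lambda|\,\norm{u}\le K\norm{(A-\lambda)u}+K|\lambda|^{1/2}\norm{Cu},
    \qquad \lambda\in\CC,\quad u\in\DOMAIN(A).
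  \]
  For $\lambda\in\overline{S_\nu}$ this follows from \eqref{eq:H},
  because $\Re\lambda\ge|\lambda|\cos\nu$. For the other $\lambda$ it
  follows from sectoriality. Replace $\lambda$ by $\lambda/t$ and
  multiply by $t$. Then take $u=J_tf(t)$, where $f:(0,\infty)\to X$ is
  continuous, and note that $(tA-\lambda)J_t=I-(1+\lambda)J_t$. Taking
  norms in $L^2(\RR_+^*)$ we get, for every $\lambda\in\CC$,
  \begin{equation}\label{eq:rescaled}
    |\lambda|\,\norm{J_tf}_*\le K\norm{f-(1+\lambda)J_tf}_*
    +K|\lambda|^{1/2}\norm{\sqrt t\,CJ_tf}_* .
  \end{equation}

  \medskip\noindent\emph{Step 2: The observation term.}
  For $x\in\DOMAIN(A)$ and $k\ge1$ the Laplace formula for the powers
  of the resolvent converges in the graph norm, so that
  \[
    \sqrt t\,CJ_t^kx
    =\int_0^\infty\frac{r^{k-1}e^{-r}}{(k-1)!}\,\sqrt t\,CT(tr)x\dd r .
  \]
  Now $\norm{\sqrt t\,CT(tr)x}_*=r^{-1/2}\norm{CT(\cdot)x}_{L^2(\RR_+;Y)}$,
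  and $r^{k-3/2}e^{-r}$ is integrable. By Minkowski's inequality and
  linearity, for each polynomial $q$ with $q(0)=0$ there is a constant
  $c_q$ such that
  \begin{equation}\label{eq:obs}
    \norm{\sqrt t\,Cq(J_t)x}_*\le c_q\norm{CT(\cdot)x}_{L^2(\RR_+;Y)} .
  \end{equation}

  \medskip\noindent\emph{Step 3: The contradiction.}
  Suppose that \eqref{eq:goal} fails on $\DOMAIN(A)\cap\RANGE(A)$.
  Its left side is finite there, so this subspace contains vectors
  $x_n$ with
  \[
    \norm{x_n}_{A,\varphi}=1,\qquad
    \norm{CT(\cdot)x_n}_{L^2(\RR_+;Y)}\to0 .
  \]
  On the space $V=\CC[w]$ of polynomials define
  \[
    N(p)=\limsup_{n\to\infty}\norm{p(J_t)\varphi(tA)x_n}_*,
    \qquad (Mp)(w)=wp(w).
  \]
  As $\sup_t\norm{p(J_t)}<\infty$, the function $N$ is finite, and it
  is a seminorm. Apply \eqref{eq:rescaled} to
  $f(t)=p(J_t)\varphi(tA)x_n$. Here $J_tf(t)=q(J_t)x_n$ with
  $q(w)=w^2(1-w)p(w)$, so by \eqref{eq:obs} the last term tends to
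  zero as $n\to\infty$. In the limit we obtain exactly
  \eqref{eq:lemma}. Lemma~\ref{lem:Liouville}, for the constant
  polynomial $v=1$, gives
  \[
    0=N(w-w^2)=\limsup_{n\to\infty}\norm{x_n}_{A,\varphi^2}.
  \]
  This is impossible, since
  $1=\norm{x_n}_{A,\varphi}\lesssim\norm{x_n}_{A,\varphi^2}$.

  \medskip\noindent\emph{Step 4: Approximation.}
  For $x\in\DOMAIN(A)$ and $s>0$, the vector
  $x_s=x-T(s)x=A\int_0^sT(r)x\dd r$ lies in
  $\DOMAIN(A)\cap\RANGE(A)$. Its output is the difference of
  $CT(\cdot)x$ and a left translate of this function, and so has norm
  at most $2\norm{CT(\cdot)x}_{L^2(\RR_+;Y)}$. For each $t$ we have
  $\varphi(tA)(x-x_s)=tJ_t^2AT(s)x\to0$ as $s\to\infty$. Hence
  \eqref{eq:goal} for $x$ follows from Step~3 and Fatou's lemma.
\end{proof}

\begin{remark}
  The comparison of $\varphi$ with $\varphi^2$ at the end of Step~3 is
  elementary and does not require \cite{MY}. Integrating the
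  derivative of $r\mapsto A(I+rA)^{-3}+A^2(r+A)^{-3}$ over
  $(1,\infty)$ gives
  \[
    \varphi(A)=3\int_1^\infty
    \bigl(\varphi^2(rA)+\varphi^2(r^{-1}A)\bigr)\frac{\mathrm{d}r}{r^2}.
  \]
  With $tA$ in place of $A$, Minkowski's inequality yields
  $\norm{x}_{A,\varphi}\le6\norm{x}_{A,\varphi^2}$. Thus \eqref{eq:H}
  implies \eqref{eq:goal} for every bounded analytic semigroup on
  every Banach space, and \cite{MY} serves only to state the lower
  square function estimate in terms of $\varphi$. Moreover, the
  spaces and the operators $A$ and $C$ may vary with $n$ in Step~3.
  The constant in \eqref{eq:goal} therefore depends only on upper
  bounds for $K$ and $\sup_t\norm{J_t}$.
\end{remark}

\section{The result in Banach spaces}

\subsection{Gaussian norms}
We refer to \cite[Chapter~9]{HNVW} for the following material. Let
$(\gamma_j)$ be independent standard complex Gaussian variables on a
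probability space $\Omega$, let $E$ be a Banach space, and let
$(S,\mu)$ be $\RR_+$ or $\RR_+^*$. A strongly measurable, weakly
square integrable function $f:S\to E$ belongs to $\gamma(S;E)$ if the
series in
\[
  \norm{f}_{\gamma(S;E)}
  =\EE\Bignorm{\sum_j\gamma_j\int_Sfe_j\dd\mu}
\]
converges in $L^1(\Omega;E)$. Here $(e_j)$ is an orthonormal basis of
$L^2(S)$, whose choice is immaterial. For other functions we set the
norm equal to $\infty$. We need the \emph{ideal property} in this form:
if $L:L^2(S_1)\to L^2(S_2)$ is bounded, $f\in\gamma(S_1;E)$, and $g$
is strongly measurable with $\langle g,e^*\rangle=L\langle f,e^*\rangle$
for all $e^*\in E^*$, then
$\norm{g}_{\gamma(S_2;E)}\le\norm{L}\norm{f}_{\gamma(S_1;E)}$. This
covers multiplication by bounded scalar functions. We write
$\norm{\cdot}_\gamma$ for the norms of $\gamma(\RR_+^*;X)$ and
$\gamma(\RR_+^*;Y)$.

\medskip\noindent A sectorial operator $A$ is $\gamma$-sectorial of
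angle $\omega$ if, for each $\nu\in(\omega,\pi)$,
\[
  \EE\Bignorm{\sum_j\gamma_j\lambda_jR(\lambda_j,A)x_j}
  \lesssim_\nu\EE\Bignorm{\sum_j\gamma_jx_j}
\]
for all finite families $\lambda_j\notin\overline{S_\nu}$ and
$x_j\in X$. Let $A$ be such an operator, with dense domain and range,
and let $\omega<\nu<\theta$. For $\psi\in H_0^\infty(S_\theta)$ and
$x\in\DOMAIN(A)\cap\RANGE(A)$ we have
$\psi(\cdot A)x\in\gamma(\RR_+^*;X)$. Indeed, $x=\varphi(A)v$ for some
$v\in X$, whence
\[
  \psi(tA)x=\frac1{2\pi i}\int_{\partial S_\nu}
  \psi(tz)\varphi(z)R(z,A)v\dd z .
\]
As a function of $t$ the integrand has rank one and $\gamma$-norm
$\lesssim|\varphi(z)|/|z|$, so the integral converges absolutely in
the Banach space of $\gamma$-radonifying operators. Kalton and Weis
\cite[Proposition~7.7]{KW} proved that the norms
$\norm{\psi(tA)x}_\gamma$, for $0\ne\psi\in H_0^\infty(S_\theta)$, are
mutually equivalent on $\DOMAIN(A)\cap\RANGE(A)$. If they dominate
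$\norm{x}$ there, then $A$ is said to have \emph{lower $\gamma$-square
  function estimates}.

\subsection{Exact $\gamma$-observability}
The randomised Hautus condition of \cite{HS} requires that, for all
finite families $x_j\in\DOMAIN(A)$ and $\lambda_j$ with
$\Re\lambda_j>0$,
\begin{equation}\label{eq:gH}\tag{$\gamma$-H}
  \EE\Bignorm{\sum_j\gamma_j(\Re\lambda_j)x_j}
  \lesssim\EE\Bignorm{\sum_j\gamma_j(A-\lambda_j)x_j}
  +\EE\Bignorm{\sum_j\gamma_j(\Re\lambda_j)^{1/2}Cx_j}.
\end{equation}
Admissibility and exact observability in the $\gamma$-sense are
defined as before, with $\gamma(\RR_+;Y)$ as the output space.

\begin{theorem}\label{thm:gamma}{\bf (Banach spaces)}
  Let $X$ and $Y$ be Banach spaces. Suppose that $A$ is
  $\gamma$-sectorial of angle $\omega<\pi/2$ on $X$, with dense domain
  and range, and has lower $\gamma$-square function estimates. If a
  bounded operator $C:\DOMAIN(A)\to Y$ satisfies \eqref{eq:gH}, then
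  \begin{equation}\label{eq:gamma-goal}
    \norm{x}\lesssim\norm{CT(\cdot)x}_{\gamma(\RR_+;Y)},
    \qquad x\in\DOMAIN(A).
  \end{equation}
  In particular, if $C$ is $\gamma$-admissible, then it is exactly
  $\gamma$-observable.
\end{theorem}
\begin{proof}
  We go through the same four steps with $\norm{\cdot}_\gamma$ in
  place of $\norm{\cdot}_*$.

  \medskip\noindent\emph{Step 1: Rescaling.}
  Fix $\nu\in(\omega,\pi/2)$. There is a constant $K$ such that, for
  all $\lambda\in\CC$ and all finite families $t_j>0$ and
  $u_j\in\DOMAIN(A)$,
  \begin{equation}\label{eq:discrete}
    |\lambda|\,\EE\Bignorm{\sum_j\gamma_ju_j}
    \le K\,\EE\Bignorm{\sum_j\gamma_j(t_jA-\lambda)u_j}
    +K|\lambda|^{1/2}\,\EE\Bignorm{\sum_j\gamma_j\sqrt{t_j}\,Cu_j}.
  \end{equation}
  To see this for $\lambda\ne0$, put $\lambda_j=\lambda/t_j$. If
  $\lambda\in\overline{S_\nu}$, use \eqref{eq:gH} with $x_j=t_ju_j$.
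  Otherwise use $\gamma$-sectoriality with $x_j=(\lambda-t_jA)u_j$.

  Let $u:(0,\infty)\to\DOMAIN(A)$ be continuous, and assume that $u$,
  $tAu$ and $\sqrt t\,Cu$ have finite $\gamma$-norms. Given $\rho>1$,
  set $\tau(t)=\rho^k$ on $[\rho^k,\rho^{k+1})$, $k\in\ZZ$, and choose
  an orthonormal basis $(e_j)$ of $L^2(\RR_+^*)$ in which each $e_j$
  is supported in one of these intervals. Let $t_j$ be the value of
  $\tau$ on that interval, and let $u_j=\int_0^\infty ue_j\dd t/t$.
  The sums in \eqref{eq:discrete} are then partial sums of the series
  defining the $\gamma$-norms of $u$, $(\tau A-\lambda)u$ and
  $\sqrt\tau\,Cu$. Since $\rho^{-1}\le\tau/t\le1$, the ideal property
  gives
  \[
    \norm{(\tau A-\lambda)u}_\gamma
    \le\norm{(tA-\lambda)u}_\gamma+(1-\rho^{-1})\norm{tAu}_\gamma,
    \qquad
    \norm{\sqrt\tau\,Cu}_\gamma\le\norm{\sqrt t\,Cu}_\gamma .
  \]
  Passing to the full series and letting $\rho\downarrow1$, we obtain
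  \begin{equation}\label{eq:continuous}
    |\lambda|\,\norm{u}_\gamma\le K\norm{(tA-\lambda)u}_\gamma
    +K|\lambda|^{1/2}\norm{\sqrt t\,Cu}_\gamma .
  \end{equation}

  \medskip\noindent\emph{Step 2: The observation term.}
  The estimate that gave \eqref{eq:obs} shows that, for $k\ge1$, the
  scalar operator
  $h\mapsto\sqrt t\int_0^\infty r^{k-1}e^{-r}h(tr)\dd r$ is bounded
  from $L^2(\RR_+)$ to $L^2(\RR_+^*)$. By the ideal property,
  \eqref{eq:obs} holds for $\gamma$-norms.

  \medskip\noindent\emph{Step 3: The contradiction.}
  If \eqref{eq:gamma-goal} fails on $\DOMAIN(A)\cap\RANGE(A)$, then by
  the lower square function estimate there are $x_n$ in this subspace
  with $\norm{\varphi(tA)x_n}_\gamma=1$ and
  $\norm{CT(\cdot)x_n}_{\gamma(\RR_+;Y)}\to0$. Put
  \[
    N(p)=\limsup_{n\to\infty}\norm{p(J_t)\varphi(tA)x_n}_\gamma,
    \qquad p\in\CC[w].
  \]
  The equivalence of square functions shows that $N$ is finite and
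  that $N(w-w^2)>0$. For $f(t)=p(J_t)\varphi(tA)x_n$ and $u=J_tf$,
  both $u$ and $tAu=f-u$ have the form $\psi(tA)x_n$ with
  $\psi\in H_0^\infty(S_\theta)$, and
  $\norm{\sqrt t\,Cu}_\gamma\to0$ by Step~2. Hence
  \eqref{eq:continuous} applies, and in the limit it gives
  \eqref{eq:lemma} for $(Mp)(w)=wp(w)$. By Lemma~\ref{lem:Liouville},
  $N(w-w^2)=0$, a contradiction.

  \medskip\noindent\emph{Step 4: Approximation.}
  Let $x\in\DOMAIN(A)$ and $x_s=x-T(s)x\in\DOMAIN(A)\cap\RANGE(A)$.
  Left translations are contractions on $L^2(\RR_+)$, so Step~3 and
  the ideal property give
  $\norm{x_s}\lesssim\norm{CT(\cdot)x}_{\gamma(\RR_+;Y)}$ uniformly in
  $s$. As $s\to\infty$, the uniformly bounded operators $T(s)$ tend to
  zero on the dense subspace $\RANGE(A)$, and therefore strongly on
  $X$. Thus $x_s\to x$, which proves \eqref{eq:gamma-goal}.
\end{proof}

\end{document}
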